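# Nested squares and the Lawson–Osserman constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Yang and Zhang generalized the Lawson–Osserman cones. They showed that each of their cones is the tangent cone at infinity of an entire minimal graph, and deduced that the Dirichlet problem for the minimal surface system can have infinitely many analytic solutions. We give a short proof of these results in full generality. In the variables $(\rho/r,\rho')$, suitably normalized, the flow of the reduced equation enters every square $[1/c,c]^2$. This proves convergence to the cone for all parameters at once.

## 1. Statement and background

All spheres are unit spheres. For a smooth map $f:S^n\to S^m$ and an acute angle $\theta$, put
$$M_{f,\theta}=\{(\cos\theta\,x,\ \sin\theta\,f(x)):x\in S^n\}\subset S^{n+m+1}.$$
Following [XYZ1], we call $f$ an *LOMSE* if:

- $M_{f,\theta}$ is minimal for some acute $\theta$;
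- at each point, the nonzero singular values of $df$ are equal;
- $f$ is not an isometric totally geodesic embedding.

We call $f$ a *$(p,\lambda)$-map* if $df$ has constant rank $p$, with $0<p<n$, and all its nonzero singular values equal a constant $\lambda$. We write $q=n-p$.

**Theorem 1** ([XYZ1, Theorems 2.5 and 2.8]). *For a smooth map $f:S^n\to S^m$, the following are equivalent.*

1. *$f$ is an LOMSE.*
2. *$f$ is a $(p,\lambda)$-map, for some $p$ and $\lambda$, and is harmonic for the round metrics.*
3. *$f=i\circ\pi$, where $\pi$ is a harmonic Riemannian submersion with connected fibres onto a manifold $(P^p,h)$, $0<p<n$, and $i:(P,\lambda^2h)\to S^m$ is an isometric minimal immersion for a constant $\lambda>0$.*

*In this case the components of $f$ are spherical harmonics of some degree $k\ge2$, and*
$$K:=p\lambda^2=k(k+n-1)>n.$$
*Moreover, $M_{f,\theta}$ is minimal exactly when*
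$$\tan\theta=\varphi_0:=\sqrt{\frac{K-n}{q\lambda^2}}.$$

Such an $f$ is said to have type $(n,p,k)$. Its *Lawson–Osserman cone* $C_f$ is the graph of $F_\infty(y)=\varphi_0|y|f(y/|y|)$ over $\mathbb R^{n+1}$. Set
$$\varepsilon=n/K\in(0,1),\qquad D=(n+1)^2-8n(1-\varepsilon).$$
Below, the Dirichlet problem is that for the minimal surface system on the unit ball of $\mathbb R^{n+1}$.

**Theorem 2** ([XYZ1, statements (A)–(D); Theorem 3.5, Corollaries 3.6 and 3.7]). *Let $f$ be an LOMSE.*

**(A)** *There is a smooth positive function $\rho$ on $(0,\infty)$ such that $F(y)=\rho(|y|)f(y/|y|)$, $F(0)=0$, is an entire real analytic solution of the minimal surface system. Its graph has $C_f$ as its unique tangent cone at infinity.*

*If $D<0$, the following also hold.*

**(B)** *The Dirichlet problem with data $\varphi_0f$ has infinitely many analytic solutions. It also has the Lipschitz solution $F_\infty$, which is not $C^1$.*

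**(C)** *There are numbers $0<\varphi_2<\varphi_0<\varphi_1$ such that the problem with data $\varphi f$ has an analytic solution for $\varphi\in[0,\varphi_1]$, and at least two for $\varphi\in[\varphi_2,\varphi_1)$.*

**(D)** *$C_f$ is not area-minimizing.*

For $n=3$ we have $D=72/K-8$, and for $n=5$ we have $D=200/K-4$. Thus $D<0$ covers all of "Type (II)" in [XYZ1], namely $(n,p)=(3,2)$ with $k\ge4$ and $(n,p)=(5,4)$ with $k\ge6$.

### Previous work

Lawson and Osserman [LO] found the cones associated with the three Hopf maps. For those maps, Ding and Yuan [DY] derived the reduced equation and constructed the entire graphs. Theorems 1 and 2 are due to Xu, Yang and Zhang [XYZ1, XYZ2]. Nie and Zhang [NZ] later strengthened (D) to instability.

The hard step in [XYZ1] is to prove that the orbit leaving the flat solution converges to the cone. This occupies §§4.3–4.4 there.

- For $D>0$, a barrier is verified through a cubic polynomial in four parameter cases.
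- For $D<0$, a different barrier is verified in two cases. It is followed by an estimate of the overshoot and a reflection argument excluding limit cycles.

The journal version [XYZ2] and the survey [Z] describe the same approach. I know of no shorter proof in the literature.

### What is new

The contribution is the proof.

1. **Convergence.** Lemma 4 replaces all the barrier and limit-cycle arguments in the proof of Theorem 2. Its only inequality is that a weighted mean of $a$ and $1/a$ lies between them. It applies to every solution with positive initial values of $\rho$ and $\rho'$.
2. **Geometry.** One Laplacian identity gives the cone, the spherical harmonics and the reduced equation. No comparison of mean curvatures of fibres in different metrics is needed.
3. **Fewer tools.** Analyticity at the origin comes from a power series, without Morrey's regularity theorem. Statement (D) follows from the divergence theorem, without a limit of densities.

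Sections 2–5 prove both theorems using only textbook facts. Section 6 recovers the remaining information about the orbit in [XYZ1], its monotonicity when $D>0$, again without parameter cases.

The general techniques are classical. Comparing a feedback system with a one-dimensional map is familiar in mathematical biology and control theory [A, ESS]. Contracting rectangles appear in [RS], and Lemma 4 ends with LaSalle's invariance argument. The new observation is that this minimal surface equation has such a structure.

## 2. The reduced equation

**Lemma 3.** *Let $f$ be a $(p,\lambda)$-map, and let $\rho>0$ be smooth on an interval in $(0,\infty)$. The graph $X(r,x)=(rx,\rho(r)f(x))$ is minimal if and only if $f$ is harmonic and*
$$\frac{\rho''}{1+\rho'^2}+\frac{q\rho'}{r}+p\,\frac{r\rho'-\lambda^2\rho}{r^2+\lambda^2\rho^2}=0.\tag{1}$$

*Proof.* Put $S=\sqrt{1+\rho'^2}$ and $Q=r^2+\lambda^2\rho^2$. The induced metric is
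$$g=S^2dr^2+r^2g_{S^n}+\rho^2f^*g_{S^m}.$$
It multiplies the round metric by $r^2$ on $\ker df$ and by $Q$ on $(\ker df)^\perp$. Its volume density $Sr^qQ^{p/2}$ therefore depends only on $r$.

The round gradient of each component of $f$ lies in $(\ker df)^\perp$, so its $g$-gradient is $Q^{-1}$ times the round one. Hence $\Delta_gf=Q^{-1}\Delta f$, where $\Delta$ is the round Laplacian. Write $\Delta f=\tau(f)-p\lambda^2f$, where $\tau(f)\perp f$ is the tension field. The $r$-direction is $g$-orthogonal to $S^n$, so
$$\Delta_g(\rho f)=\frac{\rho}{Q}\,\tau(f)+\Big(\Delta_g\rho-\frac{p\lambda^2\rho}{Q}\Big)f.\tag{2}$$

The mean curvature vector $\Delta_gX$ is normal to the graph. A normal vector of the form $(Y,0)$ is zero, because the tangent space projects onto $\mathbb R^{n+1}$. Thus the graph is minimal exactly when (2) vanishes, that is, when $\tau(f)=0$ and $\Delta_g\rho=p\lambda^2\rho/Q$. Finally,
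$$\Delta_g\rho=\frac{1}{Sr^qQ^{p/2}}\Big(\frac{r^qQ^{p/2}\rho'}{S}\Big)'=\frac{\rho''}{S^4}+\frac{\rho'}{S^2}\Big(\frac qr+p\,\frac{r+\lambda^2\rho\rho'}{Q}\Big).$$
So $S^2(\Delta_g\rho-p\lambda^2\rho/Q)$ is the left side of (1). ∎

Put $t=\log r$, $u=\rho/r$ and $v=\rho'$, and let a dot denote $d/dt$. With $K=p\lambda^2$, equation (1) becomes
$$\dot u=v-u,\qquad \dot v=\frac{1+v^2}{1+\lambda^2u^2}\Big(Ku-(n+q\lambda^2u^2)\,v\Big).\tag{3}$$

## 3. Proof of Theorem 1

**1 ⇒ 2.** Let $g$ be the metric on $S^n$ induced from the minimal submanifold $M_{f,\theta}$. The position vector of an $n$-dimensional minimal submanifold of a unit sphere satisfies $\Delta_gX=-nX$ [T]. Hence $\Delta_gf=-nf$, and $|f|=1$ gives $|df|_g^2=n$.

If $p(x)$ is the rank of $df_x$ and $\lambda(x)$ is its operator norm, this says
$$\frac{p\lambda^2}{\cos^2\theta+\lambda^2\sin^2\theta}=n.$$
So $p,\lambda>0$, and the integer $p=n(\sin^2\theta+\lambda^{-2}\cos^2\theta)$ depends continuously on $x$. Therefore $p$ and $\lambda$ are constant.

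If $p=n$, then $\lambda=1$, $g$ is round and $\Delta f=-nf$. Then $f$ is linear, hence an isometric totally geodesic embedding, which is excluded. So $f$ is a $(p,\lambda)$-map. The cone over $M_{f,\theta}$ is minimal, so $f$ is harmonic by Lemma 3.

**2 ⇒ 1, and the formulas.** Harmonicity means $\Delta f=-Kf$. Thus $K=k(k+n-1)$ for some $k\ge1$, and $f$ is the restriction of a homogeneous harmonic polynomial map $\hat f$ of degree $k$. A norm-preserving linear map is injective, so $p<n$ forces $k\ge2$, and $K>n$.

By Lemma 3, $M_{f,\theta}$ is minimal exactly when $u=v=\tan\theta$ solves (3). This means $K=n+q\lambda^2\tan^2\theta$, that is, $\tan\theta=\varphi_0$.

**2 ⇔ 3.** A composition as in statement 3 is a $(p,\lambda)$-map. Conversely, we factor any $(p,\lambda)$-map by the usual tubular neighbourhood argument of Ehresmann and Reeb.

Let $L$ be a connected component of a fibre of $f$. By the constant rank theorem, $L$ is a compact $q$-manifold, and the $p$-plane $E=df_x(T_xS^n)\subset\mathbb R^{m+1}$ is locally constant, hence constant, for $x\in L$. Let $\bar f$ be the orthogonal projection of $f$ to $E$, and let $R$ be a tubular retraction onto $L$.

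The map $(R,\bar f)$ sends $x\in L$ to $(x,0)$ and has invertible differential along $L$. So it maps a neighbourhood of $L$ diffeomorphically onto $L\times\Omega$, for any sufficiently small ball $\Omega\subset E$ about $0$. There $\ker df\subset\ker d\bar f$, and both kernels have dimension $q$. Hence $f$ is constant on each slice $L\times\{e\}$. Being compact, connected and $q$-dimensional, each slice is a whole component of a fibre.

Let $P$ be the space of components of fibres, with quotient map $\pi$. The balls $\Omega$ are charts on $P$. Their transition maps are smooth because $\pi$ has smooth local sections. The space $P$ is Hausdorff because distinct components have disjoint neighbourhoods of the above kind. Now $f=i\circ\pi$ with $i$ an immersion, and $h=\lambda^{-2}i^*g_{S^m}$ makes $\pi$ a Riemannian submersion with connected fibres.

For any such factorization, the chain rule gives
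$$\tau(f)=di(\tau(\pi))+\tau(i)\circ\pi.$$
The first term is tangent to the immersion $i$. The second is a positive multiple of its mean curvature vector, so it is normal. Hence $f$ is harmonic exactly when $\pi$ is harmonic and $i$ is minimal. ∎

## 4. Nested squares

From now on $f$ is an LOMSE. Put $a=u/\varphi_0$ and $b=v/\varphi_0$. Then
$$n+q\lambda^2u^2=K\big(\varepsilon+(1-\varepsilon)a^2\big).$$
In the quadrant $a,b>0$, system (3) therefore reads
$$\dot a=b-a,\qquad \dot b=A\,\big(G(a)-b\big),\qquad\text{where}\quad \frac1{G(a)}=\varepsilon\,\frac1a+(1-\varepsilon)\,a\tag{4}$$
and
$$A=\frac{(1+v^2)(n+q\lambda^2u^2)}{1+\lambda^2u^2}>0.$$

**Lemma 4.** *Let $0<\varepsilon<1$, and let $A$ be any smooth positive function on $(0,\infty)^2$. Every solution of (4) starting in this quadrant exists and stays there for all later times, and converges to $(1,1)$. Unless it is the constant solution $(1,1)$, the function*
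$$V=\max\{|\log a|,\ |\log b|\}$$
*strictly decreases along it.*

*Proof.* The sublevel sets of $V$ are the squares $[1/c,c]^2$. Fix $c>1$. If $a\in[1/c,c]$, then $1/a$ lies in the same interval, and the two cannot equal the same endpoint. So their weighted mean $1/G(a)$ lies in $(1/c,c)$, and so does $G(a)$. On the boundary of the square this gives:

- $\dot b<0$ on the top edge, and $\dot b>0$ on the bottom edge;
- $\dot a<0$ on the right edge, except at $(c,c)$, where $\dot a=0$ and $\ddot a=\dot b<0$;
- $\dot a>0$ on the left edge, except at $(1/c,1/c)$, where $\dot a=0$ and $\ddot a=\dot b>0$.

Thus a solution on the boundary immediately enters the interior.

Consider a solution other than the equilibrium $(1,1)$. By the above, the minimum of $V$ on a compact time interval can be attained only at the right endpoint. So $V$ strictly decreases. In particular, the solution stays in a compact square and exists for all later times.

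Let $V_\infty$ be the limit of $V$, and let $w$ be a limit point of the solution as $t\to\infty$. The image of $w$ under the time-one flow is also a limit point. So $V=V_\infty$ at both points, and strict decrease forces $w=(1,1)$. ∎

## 5. Proof of Theorem 2

### Step 1. The solution near the origin

We use the classical power series construction of an unstable manifold. For $w=(u,v)$, system (3) has the form
$$\dot w=Jw+N(w),\qquad J=\begin{pmatrix}-1&1\\K&-n\end{pmatrix},$$
where $N$ is a power series, convergent near $0$, with only terms of odd degree at least $3$. The eigenvalues of $J$ are $-(n+k)$ and $\mu=k-1$. The latter has eigenvector $(1,k)$.

Put $s=e^{\mu t}$. We seek a solution
$$w=\delta s\,(1,k)+Z(s),\qquad Z(s)=\sum_{j=3,5,\dots}Z_js^j,\qquad \|Z\|:=\sum_j|Z_j|\le\delta.$$
Writing $[\,\cdot\,]_j$ for the coefficient of $s^j$, the equation becomes the fixed point problem
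$$Z_j=(j\mu-J)^{-1}\big[N\big(\delta s\,(1,k)+Z\big)\big]_j,\qquad j=3,5,\dots$$
The inverses exist and are uniformly bounded, and the norm is submultiplicative on scalar series. So on the ball $\|Z\|\le\delta$ the right side has norm $O(\delta^3)$ and Lipschitz constant $O(\delta^2)$. For small $\delta>0$, the contraction principle gives a solution, convergent for $|s|<1$.

After translating $t$, we obtain a solution of (3) near $t=-\infty$ with
$$(u,v)=s\,(1,k)+O(s^3),\qquad u=s\,\beta(s^2),\tag{5}$$
where $\beta$ is analytic near $0$ and $\beta(0)=1$.

### Step 2. Proof of (A)

By (5), $u$ and $v$ are positive for very negative $t$. By Lemma 4, the solution extends to all $t\in\mathbb R$, with
$$u,v>0,\qquad (u,v)\to(\varphi_0,\varphi_0)\quad\text{as }t\to\infty.\tag{6}$$
Put $\rho(r)=r\,u(\log r)$. Away from the origin, $F$ is analytic because (3) is analytic, and its graph is minimal by Lemma 3. Near the origin, (5) gives
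$$F(y)=\beta\big(|y|^{2k-2}\big)\,\hat f(y).\tag{7}$$
So $F$ is analytic there too, and solves the system at $0$ by continuity.

For $d>0$, the map $F_d(y)=F(dy)/d$ is again an entire analytic solution. Its radial and tangential derivatives are $vf$ and $u\,df$, with $u$ and $v$ evaluated at $\log(d|y|)$. By (5) and (6), the maps $F_d$ are uniformly Lipschitz. As $d\to\infty$, they converge to $F_\infty$ in $C^1_{\rm loc}(\mathbb R^{n+1}\setminus\{0\})$. Hence $C_f$ is the unique tangent cone at infinity.

### Step 3. Oscillation when $D<0$

From the definition of $\varphi_0$,
$$K\,\frac{1+u^2}{1+\lambda^2u^2}-n=\frac{q\lambda^2(\varphi_0^2-u^2)}{1+\lambda^2u^2}.\tag{8}$$
So $A=n$ at the equilibrium. Also $G'(1)=2\varepsilon-1$. In the variables $\xi=a-1$ and $\eta=b-a$, system (4) is therefore
$$\dot\xi=\eta,\qquad\dot\eta=-2n(1-\varepsilon)\xi-(n+1)\eta+O(\xi^2+\eta^2).$$
Our solution tends to $(\xi,\eta)=(0,0)$ and, by uniqueness, never reaches it. Its polar angle $\omega$ satisfies
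$$\dot\omega=-\frac{\eta^2+(n+1)\xi\eta+2n(1-\varepsilon)\xi^2}{\xi^2+\eta^2}+o(1).$$
The numerator has discriminant $D<0$, so it is positive definite. Hence $\omega\to-\infty$, and $\dot u$ vanishes at arbitrarily large times.

At a zero of $\dot u$ we have $a=b\ne1$, and $\ddot a=A\,(G(a)-a)$ has the sign of $1-a$. So these zeros are simple. Since $\dot u>0$ near $t=-\infty$, they form a sequence $T_1<T_2<\cdots\to\infty$. They are alternately maxima of $u$ above $\varphi_0$ and minima below $\varphi_0$.

Put $\varphi_j=u(T_j)$. By Lemma 4, $|\log(\varphi_j/\varphi_0)|=V(T_j)$ strictly decreases to $0$. Hence
$$0<\varphi_2<\varphi_4<\cdots<\varphi_0<\cdots<\varphi_3<\varphi_1.$$

### Step 4. Proof of (B) and (C)

The solution $F_d$ has boundary values $u(\log d)f$. By (7), its leading Taylor term is $d^{k-1}\hat f$, so different values of $d$ give different solutions.

The function $u$ takes:

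- every value in $(0,\varphi_1]$ on $(-\infty,T_1]$;
- every value in $[\varphi_2,\varphi_1)$ again on $(T_1,T_2]$;
- the value $\varphi_0$ on each interval $(T_j,T_{j+1})$.

Together with the zero solution, this gives all the analytic solutions claimed.

The Lipschitz map $F_\infty$ solves the divergence form system
$$\sum_{i,j}\partial_i\big(\sqrt{\det g}\,g^{ij}\partial_jX\big)=0,\qquad X(y)=(y,F_\infty(y)),$$
away from $0$. The expressions in parentheses are bounded, so cutting off a test function at radius $\delta$ produces an error $O(\delta^n)$. Thus $F_\infty$ is a weak solution across $0$. It is homogeneous of degree one and not linear, so it is not differentiable at $0$.

### Step 5. Proof of (D)

Choose $d$ with $u(\log d)=\varphi_0$. Then $v=v(\log d)\neq\varphi_0$, since the solution never reaches the equilibrium. Let $\Sigma$ be the graph of $F_d$ over the unit ball. On $\partial\Sigma$, the position vector and the outer unit conormal are
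$$X=(x,\varphi_0f),\qquad \nu=\frac{(x,vf)}{\sqrt{1+v^2}}.$$
They are not parallel. Since $\Sigma$ is minimal, the divergence theorem gives
$$\operatorname{Vol}(\Sigma)=\frac1{n+1}\int_{\partial\Sigma}\langle X,\nu\rangle<\frac{\sqrt{1+\varphi_0^2}}{n+1}\operatorname{Vol}(\partial\Sigma).$$
The right side is the volume of the part of $C_f$ over the unit ball, which has the same boundary as $\Sigma$. This proves (D) and completes the proof of Theorem 2. ∎

## 6. Complements

Nothing in this section is needed for Theorems 1 and 2.

### The list of types

This deduction is the same as in [XYZ1, Theorem 2.10]. By [GG, W], every Riemannian submersion from $S^n$ with connected fibres and $0<p<n$ is metrically congruent to a Hopf fibration. Hopf fibres are great spheres, so these fibrations are harmonic and invariant under $x\mapsto-x$.

By Theorem 1, the LOMSEs are therefore, up to isometry, the compositions of a Hopf fibration with a homothetic minimal immersion of its base into a sphere. In particular, $k$ is even and
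$$(n,p)=(2l+1,2l),\quad(4l+3,4l)\quad\text{or}\quad(15,8),\qquad l\geq1.$$
Every even $k\geq2$ occurs, by the standard minimal immersions of the base given by its eigenspaces [T].

In all cases $p>q$. Since $D>n^2-6n+1>0$ for $n\ge7$, we have $D<0$ exactly for Type (II). The remaining types, called Type (I), have $D>0$.

### Monotonicity for Type (I)

The variables of [XYZ1] are $(\varphi,\psi)=(u,v-u)$. Thus (5), (6) and Step 3 give every assertion of its Proposition 3.4. To obtain all of its Proposition 3.3, it remains to prove the following.

**Proposition 5.** *If $D\ge0$ and $p\ge q$, the solution constructed in Section 5 satisfies $\dot u>0$ for all $t$.*

*Proof.* We use angle variables, as is customary for equivariant minimal cones [BDG]. Put
$$\alpha=\arctan u,\qquad z=\frac{v-u}{1+uv}=\tan(\arctan v-\alpha),$$
$$\sigma=\frac{1+u^2}{1+\lambda^2u^2},\qquad \chi=K(\sigma-\varepsilon),\qquad H=u\chi.$$
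Introduce a new time $\ell$ by $\dot\ell=(1+uv)/(1+u^2)>0$. By (3),
$$\dot\alpha=\dot\ell\,z,\qquad \frac{\dot v}{1+v^2}=\frac{Ku(1+uv)}{1+\lambda^2u^2}-nv=\dot\ell\,(H-nz).$$
With $c=(n+1)/2$, and subscripts denoting derivatives, this gives
$$\alpha_\ell=z,\qquad z_\ell=(1+z^2)(H-2cz).$$

Regard $H$ as a function of $\alpha$. From $u\sigma_\alpha=-2\sigma(1-\sigma)$ we get $H_\alpha=(1+u^2)\chi-2K\sigma(1-\sigma)$. Also $K\sigma(1-\sigma)=n(1-\varepsilon)+\chi(1-\sigma-\varepsilon)$. Hence
$$H_\alpha+H^2+c^2=\frac D4+\chi\Big[u^2(1+\chi)-(1-\sigma)+\sigma+2\varepsilon\Big].\tag{9}$$
When $\chi>0$,
$$q\,u^2(1+\chi)\ \ge\ u^2(q+\chi)\ =\ p(1-\sigma)\ \ge\ q(1-\sigma).$$
So (9) is positive wherever $H>0$.

We claim that $0<cz<H$ for all $t$. This holds near $t=-\infty$, since (5) gives $z/u\to k-1$ and $H/u\to K-n=(k-1)(k+n)$. At a first time of failure there would be three possibilities.

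- $z=H=0$. By (8) this is the equilibrium, which is never reached.
- $z=0<H$. Then $z_\ell=H>0$, which is impossible at a first zero of $z$.
- $cz=H>0$. Then $(H-cz)_\ell=z\,(H_\alpha+H^2+c^2)>0$, which is impossible at a first zero of $H-cz$.

Thus $z>0$ for all $t$, and so $\dot u=v-u>0$. ∎
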